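\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{\textbf{An elementary $C^0$ counterexample to the Lagrangian Arnold conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Stoki\'c's theorem that, over a closed connected manifold of dimension at least two, some Hamiltonian homeomorphism of the cotangent bundle moves the zero-section so that it meets itself in one point. The proof is a single induction on smooth maps and uses no $h$-principle. We also give an independent short proof of Stoki\'c's quantitative $h$-principle for subcritical isotropic discs and circles.
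\end{abstract}

\tableofcontents

\section{Introduction}

Since the rigidity theorem of Eliashberg and Gromov, one has asked which statements of symplectic topology pass to $C^0$-limits. The Arnold conjecture does not: Buhovsky, Humili\`ere and Seyfaddini \cite{BHS} found Hamiltonian homeomorphisms with one fixed point on all closed connected symplectic manifolds of dimension at least $4$. We work with the following notion, due to Oh and M\"uller \cite{OM}.

\begin{defn}\label{hameo}
An isotopy $(\phi^t)_{t\in[0,1]}$ of homeomorphisms of a symplectic manifold $M$ is a \textbf{hameotopy} if there are smooth Hamiltonians $H_i:[0,1]\times M\to\R$, supported in a common compact set, such that $H_i$ converges uniformly and $\max_t d_{C^0}(\phi^t_{H_i},\phi^t)\to0$. Time-one maps of hameotopies are called \textbf{Hamiltonian homeomorphisms}, and they form the set $\mathrm{Hameo}(M)$.
\end{defn}

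For a closed manifold $L$, the number of points in which the zero-section $L_0\subset T^*L$ meets its image under a Hamiltonian diffeomorphism is at least the cup-length of $L$ \cite{Ho85,LS85}. The main theorem of \cite{St22} says that this fails for homeomorphisms. Our aim is to prove it by elementary means.

\begin{thm}[Stoki\'c \cite{St22}]\label{main}
For every closed connected manifold $L$ with $\dim L\geq2$ there is $f\in\mathrm{Hameo}(T^*L)$ such that $f(L_0)\cap L_0$ consists of one point.
\end{thm}

\noindent Beyond basic facts about flows, the proof uses only the existence of a Morse function. Its one nontrivial ingredient is Lemma \ref{flatten}, a statement about functions on $\R^n$ which we prove by an explicit formula.

\begin{rem}
There are two earlier arguments. For surfaces, and with $C^0$-limits of Hamiltonian diffeomorphisms in place of $\mathrm{Hameo}$, the statement appears in \cite{BHS2}. That proof takes from Pageault \cite{Pa13} a $C^1$ function whose critical set is an arc, and collapses the arc using planar topology. The general proof in \cite{St22} first builds an invariant tree, by applying the quantitative $h$-principle for curves infinitely many times. A second infinite process collapses the tree, and arguments from \cite{BHS} show that the result is Hamiltonian.

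We borrow two ideas from these works. One is to conjugate by a contraction of small energy which preserves $L_0$. The other, from \cite{BHS2}, is to exploit Whitney's discovery \cite{Wh35} that a $C^1$ function need not be constant on a connected set of critical points; Lemma \ref{flatten} is a smooth, approximate form of this phenomenon. The simplification comes from the short proof of that lemma, and from alternating it with the contraction. At every stage the map is smooth and only a finite set has to be moved, so no arc or tree is ever built or collapsed.
\end{rem}

The paper \cite{St22} also proves a contact analogue of the quantitative $h$-principles of Buhovsky and Opshtein \cite{BO16,BO21}, and this too has a short proof. The \textit{size} of a homotopy $\rho:P\times[0,1]\to\R^{2n+1}$ is $\max_{a\in P}\diam\rho(\{a\}\times[0,1])$.

\begin{thm}[Stoki\'c \cite{St22}]\label{quant}
Let $V$ be an open subset of $(\R^{2n+1},\ker(dz-\sum y_jdx_j))$, and let $P$ be a closed disc or a circle, of dimension $k<n$. Suppose that two isotropic embeddings $u_0,u_1:P\to V$ are joined in $V$ by a homotopy of size less than $\varepsilon$. Then some compactly supported contact isotopy $(\Psi^t)_{t\in[0,1]}$ of $V$ satisfies $\Psi^1\circ u_0=u_1$ and $\max_t d_{C^0}(\Psi^t,\mathrm{Id})<\varepsilon$.
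\end{thm}

\noindent The proof in \cite{St22} follows \cite{BO21}: it applies the parametric $h$-principle for embeddings inductively over the skeleta of a fine grid. We instead join $u_0$ to $u_1$ by one isotropic cylinder and slide along it, which needs only the non-parametric $h$-principle for immersions. The proofs of Theorems \ref{main} and \ref{quant} are independent. We do not discuss the results of \cite{St22} on contact homeomorphisms.

\section{Preliminaries}

\subsection{Hamiltonian flows in cotangent bundles}

We identify $L$ with $L_0$, and write Hamilton's equations as $\dot q=\partial_pH$, $\dot p=-\partial_qH$. For a function $F$ on the base, put
\[\tau_F(q,p)=(q,p+dF(q)).\]
The Hamiltonian $-F(q)$ generates $\tau_{tF}$. If a vector field $X_t$ on the base generates the isotopy $\kappa_t$, then $\langle p,X_t(q)\rangle$ generates its cotangent lift $\hat\kappa_t$. For every diffeomorphism $\kappa$ of the base,
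\begin{equation}\label{lift}
\tau_F\circ\hat\kappa^{-1}=\hat\kappa^{-1}\circ\tau_{F\circ\kappa^{-1}}.
\end{equation}

\begin{lemma}\label{gather}
Let $U$ be a connected manifold of dimension at least $2$, let $Z\subset U$ be finite, and let $B\subset U$ be open and nonempty. Then some compactly supported isotopy of $U$ carries $Z$ into $B$.
\end{lemma}

\begin{proof}
The complement of a finite subset of $U$ is connected. So the points can be pushed into $B$ one at a time, each along a path avoiding the others.
\end{proof}

\subsection{Isotropic immersions}

This subsection is used only for Theorem \ref{quant}. Let $\alpha=dz-\sum y_jdx_j$ and $\xi=\ker\alpha$. The contact vector field $X_h$ with $\alpha(X_h)=h$ is given by
\begin{equation}\label{contact}
\dot x_j=-\partial_{y_j}h,\qquad \dot y_j=\partial_{x_j}h+y_j\partial_zh,\qquad \dot z=h-\textstyle\sum_j y_j\partial_{y_j}h.
\end{equation}
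Below, $V\subset\R^{2n+1}$ is open, and $\Sigma$ is a compact manifold of dimension at most $n$, possibly with boundary and corners. We need three classical facts.

\begin{thm}[Gromov's $h$-principle; \cite{EM02}, \S14.1 and 16.1.3]\label{immersion}
Let $\rho:\Sigma\to V$ be a continuous map, covered by a fibrewise injective bundle map $\Phi:T\Sigma\to\xi$ on whose image $d\alpha$ vanishes. Suppose that $\rho$ is smooth and $\Phi=d\rho$ near a closed set $A\subset\Sigma$. Then $\rho$ can be $C^0$-approximated by isotropic immersions which agree with it near $A$.
\end{thm}

\begin{thm}[Neighbourhood theorem; \cite{Ge08}, Theorem 2.5.8]\label{nbhd}
A diffeomorphism between compact isotropic submanifolds which is covered by an isomorphism of their conformal symplectic normal bundles extends to a contactomorphism of neighbourhoods.
\end{thm}

\noindent The usual proof integrates a Moser vector field vanishing along the submanifold, and is unaffected by boundary or corners.

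\begin{lemma}[General position]\label{generic}
An isotropic immersion $\iota:\Sigma\to V$ which is injective on a closed set $A$ can be $C^0$-approximated by isotropic embeddings which agree with it on $A$.
\end{lemma}

\begin{proof}
For $a\notin A$, we can move the sheet through $a$, and no other, by a contact flow supported near $\iota(a)$. This keeps $\iota$ an isotropic immersion, and by \eqref{contact} it can move $\iota(a)$ in any direction. The pairs $a\neq b$ with $\iota(a)=\iota(b)$ form a compact set, and each has a member outside $A$. Hence finitely many such moves combine into a family $\iota_\lambda$, with $\lambda\in\R^N$ small, such that $\iota_\lambda(a)-\iota_\lambda(b)$ has surjective $\lambda$-derivative at each zero with $a\neq b$. These zeros $(\lambda,a,b)$ form a manifold of dimension at most $N+2n-(2n+1)<N$. So $\iota_\lambda$ is injective for almost every small $\lambda$.
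\end{proof}

\section{Construction of the counterexample}

Let $n=\dim L\geq2$ and fix a chart $\R^n\subset L$. For $U\subset\R^n$ write $T^*_rU=\{(q,p): q\in U,\ |p|<r\}$, with the Euclidean norm. We start from $\tau_F$, where $F$ is a Morse function, and repeat two steps.

\textbf{Step I)} Without changing the critical points of $F$, make $dF$ very small on a connected open set containing all of them.

\textbf{Step II)} Conjugate by a Hamiltonian diffeomorphism which preserves $L_0$ and carries this set into a very small ball.

Each round takes place inside the small set produced by the previous one, and this gives the convergence.

\subsection{Flattening a function between its critical points}

\begin{lemma}\label{flatten}
Let $U\subset\R^n$ be open and connected, $n\geq2$. Let $F\in C^\infty(U)$ satisfy $|dF|<r$ and have a finite nonempty critical set $Z$. For every $\varepsilon>0$ there is $S\in C^\infty(U)$ such that
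\begin{enumerate}[label=(\alph*)]
\item $S-F$ has compact support in $U$, $|S-F|<\varepsilon$, $|dS|<r$ and $\Crit S=Z$;
\item $|dS|<\varepsilon$ on a connected open set containing $Z$.
\end{enumerate}
\end{lemma}

\noindent The idea is that along a segment parallel to a coordinate axis we can nearly kill all partial derivatives but one. Seen from rotated axes, what remains has smaller components, and we can repeat.

\begin{proof}
Call $S$ \textit{admissible} if it satisfies (a). For an orthonormal basis $e=(e_j)$ put $\|\zeta\|_e=\max_j|\langle\zeta,e_j\rangle|$. As $n\geq2$, there are orthonormal bases $e,e'$ such that no vector of one is parallel to a vector of the other. Thus $\mu=\max_{j,k}|\langle e_j,e'_k\rangle|<1$. Fix $\eta>0$ with $\theta=\mu+n\eta<1$.

\begin{claim}\label{gain}
Suppose that $S$ is admissible and $\|dS\|_e<m$ on a connected open set $W$ with $Z\subset W\subset U$. Then some admissible $S'$ satisfies $\|dS'\|_{e'}<\theta m$ on a connected open set containing $Z$. The same holds with $e$ and $e'$ exchanged.
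\end{claim}

\noindent Start with $S=F$, $W=U$, $m=r$, and apply the claim $N$ times, alternating the bases. This gives the lemma once $\sqrt n\,\theta^Nr<\varepsilon$.

To prove the claim, use the coordinates $q_1,\dots,q_n$ given by $e$. Since $W$ is open and connected, it contains a polygonal path $\Gamma$, not necessarily simple, which visits all points of $Z$ and whose edges are parallel to the axes. Let $E\subset\R$ be the finite set of all coordinates of its vertices. Every point of $\Gamma$ has at most one coordinate outside $E$.

Choose $\chi\in C_c^\infty(U\setminus Z,[0,1])$ equal to $1$ on the compact set $\Gamma\cap\{\|dS\|_e\geq\eta m\}$. For $\delta>0$ choose a smooth $a:\R\to[0,\delta]$ with $0\leq a'\leq1-\eta$ everywhere and $a'=1-\eta$ on $E$; a primitive of a sum of narrow bumps will do. Put
\[S'=S-\chi\sum_{j=1}^n a(q_j)\,\partial_jS.\]
Then $S'=S$ outside $\supp\chi$. Since $\chi$ and $S$ do not depend on $\delta$, we have, uniformly,
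\[S'=S+O(\delta),\qquad dS'=\zeta+O(\delta),\qquad\text{where}\quad\zeta_j=\bigl(1-\chi\,a'(q_j)\bigr)\,\partial_jS.\]
The factors $1-\chi a'(q_j)$ lie in $[\eta,1]$, so $\eta|dS|\leq|\zeta|\leq|dS|$. On the compact set $\supp\chi$, the function $|dS|$ is bounded away from $0$ and $r$, and $|S-F|$ is bounded away from $\varepsilon$. Hence $S'$ is admissible for small $\delta$.

At a point of $\Gamma$ we have $|\zeta_j|<m$ for all $j$, and $|\zeta_j|<\eta m$ for all but at most one $j$. Indeed, either $\|dS\|_e<\eta m$ there, or $\chi=1$ and all but at most one of the factors equal $\eta$. Therefore
\[\|\zeta\|_{e'}\leq\mu m+(n-1)\eta m=(\theta-\eta)m\qquad\text{on }\Gamma.\]
For small $\delta$ we get $\|dS'\|_{e'}<\theta m$ on $\Gamma$, and hence on a connected open neighbourhood of $\Gamma$.
\end{proof}

\subsection{Shrinking the window}

\begin{defn}
Let $f$ be a compactly supported Hamiltonian diffeomorphism of $T^*L$. A \textbf{window} for $f$ is a triple $(U,r,F)$, where $U\subset\R^n$ is bounded, open and connected, $r>0$, $F\in C^\infty(U)$, and
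\begin{enumerate}[label=($\mathcal I$\arabic*)]
\item $|dF|<r$, and $\Crit F$ is finite and nonempty;
\item $f=\tau_F$ on $T^*_{4r}U$;
\item $f(L_0\setminus U)\cap L_0=\emptyset$.
\end{enumerate}
\end{defn}

\noindent The first two conditions imply
\begin{equation}\label{sandwich}
T^*_rU\subset f(T^*_{4r}U)\subset T^*_{5r}U.
\end{equation}

\begin{prop}\label{step}
Let $(U,r,F)$ be a window for $f$, and let $\varepsilon>0$. There is a smooth path $(f^t)_{t\in[0,1]}$ of Hamiltonian diffeomorphisms with $f^0=f$ such that
\begin{enumerate}
\item $f^t=f$ outside $T^*_{4r}U$;
\item the path is generated by a Hamiltonian $H$ supported in $T^*_{5r}U$, with $\|H\|_\infty<\varepsilon$;
\item $f^1$ has a window $(U',r',F')$ with $\overline{U'}\subset U$, $\diam U'<\varepsilon$ and $r'\leq r/5$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z=\Crit F$. We choose the contraction first, since it determines how much flattening is needed.

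\textit{The contraction.} Take an open ball $B$ with $\overline B\subset U$ and $\diam B<\varepsilon$. By Lemma \ref{gather}, there is a vector field $X_t$, compactly supported in $U$, whose time-one map $\kappa$ carries $Z$ into $B$. Let $c^t$ be the flow of
\[C_t(q,p)=\beta(p)\langle p,X_t(q)\rangle,\]
where $\beta:\R^n\to[0,1]$ equals $1$ near $0$ and has support so small that $C_t$ is supported in $T^*_rU$ and $\|C\|_\infty<\varepsilon/3$. The map $c=c^1$ preserves $L_0$ and $T^*_rU$, and it equals $\hat\kappa$ near $L_0$. Fix $0<r'\leq r/5$ such that
\begin{equation}\label{near}
c^{-1}=\hat\kappa^{-1}\quad\text{on }T^*_{5r'}U.
\end{equation}

\textit{The flattening.} Apply Lemma \ref{flatten} to $F$ on the connected open set $\kappa^{-1}(B)\supset Z$, and extend the resulting function $S$ by $F$ to all of $U$. Since $d\kappa^{-1}$ is bounded, we can arrange that $|S-F|<\varepsilon/3$, and that $F'=S\circ\kappa^{-1}$ satisfies $|dF'|<r'$ on a connected open set $U'$ with $\kappa(Z)\subset U'\subset B$. Let $g^t$ be the flow of
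\[G(q,p)=\gamma(p)\bigl(F(q)-S(q)\bigr),\]
where $\gamma:\R^n\to[0,1]$ equals $1$ on $\{|p|\leq3r\}$ and is supported in $\{|p|<4r\}$. As $|d(S-F)|<2r$, orbits starting in $T^*_rU$ stay in $T^*_{3r}U$ for $t\in[0,1]$. Thus $g^1=\tau_{S-F}$ on $T^*_rU$, and
\begin{equation}\label{fg}
f\circ g^1=\tau_S\quad\text{on }T^*_rU.
\end{equation}

\textit{The path.} Define
\[f^t=c^t\circ f\circ g^t\circ(c^t)^{-1}.\]
If $w\notin T^*_{4r}U$, then $c^t$ and $g^t$ fix $w$, and $c^t$ fixes $f(w)$ by \eqref{sandwich}. This proves 1. By the chain rule, the path is generated by
\[H_t=C_t+G\circ(c^t\circ f)^{-1}-C_t\circ(f^t)^{-1}.\]
Each term is smaller than $\varepsilon/3$ in absolute value and is supported in $f(T^*_{4r}U)\subset T^*_{5r}U$. This proves 2.

It remains to check that $(U',r',F')$ is a window for $f^1$. Condition ($\mathcal I$1) holds by construction, with $\Crit F'=\kappa(Z)$. On $T^*_{4r'}U'$, equations \eqref{near}, \eqref{fg} and \eqref{lift} give
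\[f\circ g^1\circ c^{-1}=\tau_S\circ\hat\kappa^{-1}=\hat\kappa^{-1}\circ\tau_{F'}=c^{-1}\circ\tau_{F'},\]
because $c^{-1}$ maps this set into $T^*_rU$ and $\tau_{F'}$ maps it into $T^*_{5r'}U$. This is ($\mathcal I$2). Finally, $f\circ g^1$ agrees with $f$ on $L_0\setminus U$ and with $\tau_S$ on $U$, so it maps $L_0\setminus Z$ off $L_0$. Since $c$ preserves $L_0$, the map $f^1$ sends $L_0\setminus\kappa(Z)$ off $L_0$, which gives ($\mathcal I$3).
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_1$ be a Morse function on $L$. By Lemma \ref{gather} we may assume that its critical points lie in the unit ball $U_1$ of the chart. Take $r_1>\sup_{U_1}|dF_1|$. Let $f_1$ be the time-one map of the Hamiltonian $-F_1(q)$, cut off so far from $L_0$ that $f_1=\tau_{F_1}$ on $L_0\cup T^*_{4r_1}U_1$. Then $(U_1,r_1,F_1)$ is a window for $f_1$.

Apply Proposition \ref{step} repeatedly, with $\varepsilon=4^{-i}$ at the $i$-th step. We obtain maps $f_i$ with windows $(U_i,r_i,F_i)$, and paths from $f_i$ to $f_{i+1}$. The sets
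\[N_i=T^*_{4r_i}U_i\quad\subset\quad N_i^+=T^*_{5r_i}U_i\]
decrease with $i$, their diameters tend to $0$, and $\bigcap N_i=\bigcap N_i^+$ is a single point $x\in L_0$.

Put $t_i=1-2^{-i}$. Run the isotopy from $\mathrm{Id}$ to $f_1$ during $[0,t_1]$, and the path from $f_i$ to $f_{i+1}$ during $[t_i,t_{i+1}]$. Reparametrize all of them to be stationary near their ends, the $i$-th path with speed at most $2^{i+2}$. This gives a smooth isotopy $(\phi^t)_{t\in[0,1)}$. Its Hamiltonian $K$ is supported in a fixed compact subset of $T^*L$, and $|K_t|\leq2^{2-i}$ for $t\geq t_i$.

For $t\geq t_i$, the diffeomorphism $\phi^t$ equals $f_i$ outside $N_i$, and so it maps $N_i$ onto $f_i(N_i)$. Both $N_i$ and $f_i(N_i)$ lie in $N_i^+$. Therefore
\begin{equation}\label{cauchy}
d_{C^0}(\phi^t,f_i)\leq\diam N_i^+,\qquad d_{C^0}\bigl((\phi^t)^{-1},f_i^{-1}\bigr)\leq\diam N_i^+\qquad(t\geq t_i).
\end{equation}
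Thus $\phi^t$ and $(\phi^t)^{-1}$ converge uniformly as $t\to1$, and their limits are mutually inverse homeomorphisms. Denote the first limit by $f=\phi^1$.

Let $H_i$ equal $K$ for $t\leq t_i$ and $0$ afterwards. These smooth Hamiltonians converge uniformly. Their flows $\phi^{\min(t,t_i)}$ converge to $\phi^t$ uniformly in $t$, by \eqref{cauchy}. Hence $f\in\mathrm{Hameo}(T^*L)$.

Since $f_i(x)\in N_i^+$ for all $i$, we have $f(x)=x$. Any other point $y\in L_0$ lies outside some $U_i$, and then $f(y)=f_i(y)\notin L_0$ by ($\mathcal I$3). So $f(L_0)\cap L_0=\{x\}$.
\end{proof}

\begin{rem}
The map $f$ is a symplectic diffeomorphism of $T^*L\setminus\{x\}$. If $F_1$ is scaled down and $r_1$ is small, the construction can be supported in any given neighbourhood of $L_0$. By Weinstein's neighbourhood theorem, it then applies to every closed connected Lagrangian of dimension at least $2$ in any symplectic manifold.
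\end{rem}

\section{Quantitative $h$-principle via isotropic cylinders}

We now prove Theorem \ref{quant}. First we reduce to the case where $u_0(P)$ and $u_1(P)$ are disjoint. Choose $\sigma>0$ such that the given homotopy $\rho$ has size less than $\varepsilon-3\sigma$. Finitely many contact vector fields, compactly supported in $V$, span $TV$ along $u_0(P)$. Compose their flows for generic small times. As $2k<2n+1$, the dimension count of Lemma \ref{generic} gives a contact isotopy $\psi^t$ with $\psi^1(u_0(P))\cap u_1(P)=\emptyset$ and $d_{C^0}(\psi^t,\mathrm{Id})<\sigma$. The embeddings $\psi^1\circ u_0$ and $u_1$ are joined by a homotopy of size less than $\varepsilon-\sigma$. If $\Psi^t$ solves the problem for them with the bound $\varepsilon-\sigma$, then $\Psi^t\circ\psi^t$ solves the original one.

From now on the two images are disjoint, and $\Sigma=P\times[0,1]$. Note that $\dim\Sigma\leq n$.

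\subsection{Building a cylinder}

\begin{lemma}\label{cylinder}
There is a homotopy $\iota:\Sigma\to V$ from $u_0$ to $u_1$, of size less than $\varepsilon$, which is an isotropic embedding of $\Sigma$.
\end{lemma}

\begin{proof}
Trivialize $TP$, and identify $\xi$ with $\mathbb C^n$ by the coordinates $(x,y)$. Then $du_0$ and $du_1$ are maps from $P$ to the space of isotropic $k$-frames in $\mathbb C^n$. The Gram--Schmidt process deformation retracts this space onto $U(n)/U(n-k)$, which is connected and simply connected because $k<n$. So there is a smooth field $\Phi$ of isotropic $k$-frames over $\Sigma$ joining $du_0$ to $du_1$.

The Hermitian orthogonal complement of $\Phi$ is a complex bundle of rank $n-k\geq1$. It is trivial, since $\Sigma$ has the homotopy type of a point or a circle. Let $v$ be a smooth nowhere vanishing section. Then $(\Phi,v)$ is a field of isotropic $(k+1)$-frames.

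For $i=0,1$, the covector $d\alpha(v,\cdot)$ annihilates the tangent spaces of $u_i(P)$. So there is a function $h_i$ with $h_i=0$ and $dh_i=-d\alpha(v,\cdot)$ along $u_i(P)$, and \eqref{contact} gives $X_{h_i}=v$ there. The flow of $X_{h_i}$ preserves the set $\{h_i=0\}$, on which $X_{h_i}$ lies in $\xi$. Hence the collar
\[(a,s)\mapsto\phi^{s-i}_{h_i}(u_i(a))\]
is an isotropic immersion for $s$ near $i$, with differential $(\Phi,v)$ at $s=i$.

After an arbitrarily $C^0$-small change, $\rho$ and $(\Phi,v)$ agree near $A=P\times\{0,1\}$ with these collars and their differentials. Now apply Theorem \ref{immersion} and then Lemma \ref{generic}. If the approximations are close enough, the size remains less than $\varepsilon$.
\end{proof}

\subsection{Sliding along the cylinder}

Motion tangent to $\xi$ is known to cost arbitrarily little energy; see \cite{dPN} for points moving along isotropic paths, and \cite{Us14} for a similar truncation of Hamiltonians in the symplectic setting. We observe that such a truncation also controls the $C^0$-distance.

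\begin{proof}[Proof of Theorem \ref{quant}]
Consider the model $(\R^{2n+1},\xi)$, with $x_1$ taken modulo $1$ if $P$ is a circle. Place $\Sigma$ in it as the set where $(x_1,\dots,x_k)\in P$, $x_n\in[0,1]$, and all other coordinates vanish. Symplectic vector bundles over $\Sigma$ are trivial. So, by Theorem \ref{nbhd}, the map $\iota$ of Lemma \ref{cylinder} extends to a contact embedding $\Theta$ of a neighbourhood of $\Sigma$ into $V$.

Write $I_a=\{a\}\times[0,1]$ for $a\in P$. By compactness there are $\delta>0$ and $\varepsilon'<\varepsilon$ such that $\Theta$ is defined on the $3\delta$-neighbourhood of every $I_a$ and maps it to a set of diameter at most $\varepsilon'$. Let $\chi$ be a cut-off function, equal to $1$ near $\Sigma$ and supported in the $\delta$-neighbourhood $O$ of $\Sigma$. For $\eta>0$ put
\[h=-\chi\cdot\eta\tanh(y_n/\eta).\]
By \eqref{contact}, $X_h=\partial/\partial x_n$ along $\Sigma$. So $\phi^1_h$ takes $(a,0)$ to $(a,1)$.

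The functions $\tanh s$ and $s\tanh'(s)$ are bounded. Hence $h$, $y_n\partial_{y_n}h$, and all first derivatives of $h$ other than $\partial_{y_n}h$, are bounded by a constant times $\eta$. By \eqref{contact}, so is every component of $X_h$ except $\dot x_n$. Take $\eta$ so small that the vector formed by these components has norm less than $\delta$.

Points outside $O$ do not move. A point of $O$ lies within $\delta$ of some $I_a$. Its orbit stays in $O$, so that $x_n\in(-\delta,1+\delta)$ along it, while the vector of its other coordinates moves by less than $\delta$ for $t\in[0,1]$. Thus the orbit stays within $3\delta$ of $I_a$. The isotopy $\Psi^t=\Theta\circ\phi^t_h\circ\Theta^{-1}$, extended by the identity, therefore satisfies $d_{C^0}(\Psi^t,\mathrm{Id})\leq\varepsilon'$ and $\Psi^1\circ u_0=u_1$.
\end{proof}

\end{document}
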